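\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\operatorname{av}}
\newcommand{\poly}{\operatorname{poly}}

\title{Achieving Constant Backlog in Multi-Processor Cup Games\\ by Dependent Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multi-processor cup game models a scheduler that shares $p$ processors among $n$ threads whose work arrives online. Bender, Farach-Colton, and Kuszmaul proved that, given a little speed augmentation, a randomized scheduler has backlog at most three after any given step with probability $1-O(e^{-\Omega(\eps^2p)})$, however long the game has lasted.

We give a short, self-contained proof of this theorem, with backlog two. The water entering each cup is rounded to negatively correlated bits, after which the analysis is one Chernoff bound and a geometric series.

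We also give a one-induction proof that the greedy algorithm has backlog at most $2+2\ln n$. The two arguments together recover the other main upper bounds of Bender et al., and remove a factor of $1/\eps$ from their guarantee for large backlogs.
\end{abstract}

\section{Introduction}

A \defn{cup game} is played on $n$ cups, which start out empty. In every step a \defn{filler} pours water into the cups, and an \defn{emptier} then takes water out of a few of them. The emptier tries to keep down the \defn{backlog}, which is the largest amount in any cup at the end of a step. In scheduling terms, cups are threads and water is unfinished work.

\paragraph{The multi-processor cup game.}
With $p$ processors, the filler pours at most $(1-\eps)p$ units per step and the emptier serves about $p$ cups. A served cup can lose slightly more than the filler may add to it, by a margin of order $\delta$. Section~\ref{sec:prelim} gives the exact rules.

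The central theorem of Bender, Farach-Colton, and Kuszmaul \cite[Theorem 3]{BFK} is as follows. If $p^{-1/3}\le\eps\le1/2$, and $\delta<1$ is at least $Ce^{-c\eps^2p}$ for suitable constants $C,c>0$, then some randomized emptier has backlog at most $3$ after any given step with probability $1-O(e^{-\Omega(\eps^2p)})$. Neither the number of cups nor the number of the step enters the bound.

They accompany it with three other upper bounds. If also $\delta\ge1/\poly(p)$, then for $k\ge\log p$ their emptier has backlog $O(k/\eps)$ with probability $1-O(e^{-e^k})$ \cite[Theorem 6]{BFK}. The deterministic greedy emptier has backlog $O(\eps^{-1}\log n)$ if $\delta\ge1/\poly(n)$ \cite[Theorem 2]{BFK}. On one processor, the backlog of a smoothed version of greedy has a doubly exponential tail \cite[Theorem 1]{BFK}.

\paragraph{Our results.}
Our main contribution is a simpler proof of the constant-backlog theorem, over its whole parameter range and with backlog $2$ (Theorem~\ref{thm:main}). The proof occupies Section~\ref{sec:constant} and uses nothing else except the Chernoff bound of Section~\ref{sec:prelim}.

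The other three bounds also get short proofs. Greedy has backlog at most $2+2\ln n$ even when $\eps=\delta=0$ (Theorem~\ref{thm:greedy}). From this we deduce the guarantee for large backlogs, with $O(k)$ in place of $O(k/\eps)$ (Theorem~\ref{thm:tail}), and the single-processor bound (Theorem~\ref{thm:single}). Theorems~\ref{thm:main} and~\ref{thm:tail} concern one and the same emptier, which is randomized differently from the one in \cite{BFK}. We do not revisit the lower bounds of \cite{BFK} or their results on bad starting states.

\paragraph{Relationship with earlier techniques.}
From \cite{BFK} we keep the per-cup counters, the argument that their sum drifts downward, and the idea of looking back to the last time they were all zero. Our Lemma~\ref{lem:drift} is a version of the main step of their Lemma 5.

The rounding procedure is also known. It is Chromy's sequential sampling \cite{Chromy}, an online form of ordered pivotal sampling \cite{DT,Chauvet}, which Naor, Srinivasan, and Wajc study as online level-set rounding \cite{NSW}. Negative correlation for pivotal sampling is due to Srinivasan \cite{Sri}, and the Chernoff bound under negative correlation to Panconesi and Srinivasan \cite{PS}. We prove everything that we use. The new step is to apply this rounding along the time axis of each cup and then take a union bound over sets of overloaded steps.

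Invariants on the $k$ fullest cups go back to Dietz and Sleator \cite{DS} and Adler et al.\ \cite{Adler}. Kuszmaul \cite{K20} first proved that greedy has backlog $O(\log n)$ without augmentation, in several stages involving truncated games, skewed averages, and record-setting steps. Like Kuszmaul and Westover \cite{KW}, we derive each invariant from two others. What we add is a choice of invariants for which a single induction suffices.

\paragraph{Other related work.}
Without augmentation, Kuszmaul \cite{K20} obtains randomized backlog $O(\log p+\log\log n)$ for games of quasi-polynomial length, and shows that constant backlog is unattainable. Later work treats the number of overfull cups \cite{K21}, logarithmic backlog under matroid constraints \cite{IMZ}, and emptiers with imprecise information \cite{JKL}. We know of no earlier proof of the constant-backlog theorem other than the original one.

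\section{Preliminaries}\label{sec:prelim}

We write $c_j(i)$ for the amount poured into cup $j$ in step $i$, and $f_j$ for the current fill of cup $j$. Let $H_m=1+\frac12+\dots+\frac1m$, so that $H_m\le1+\ln m$.

\paragraph{The renormalized game.}
This is the version for which \cite{BFK} state their randomized multi-processor theorems. Let $0<\eps,\delta<1$. The pours satisfy $0\le c_j(i)\le1$ and $\sum_jc_j(i)\le(1-\eps)p$. After seeing the pours of a step, the emptier selects up to $p+1$ cups and removes up to $1+2\delta$ units from each. The filler is \defn{oblivious}, meaning that all the $c_j(i)$ are fixed before play begins. By adding cups that never receive water, we may assume $n\ge p+1$.

\paragraph{The unaugmented game.}
Here $0\le c_j(i)\le1$ and $\sum_jc_j(i)\le p$, and the filler may be adaptive. The \defn{greedy} emptier selects the $p$ fullest cups, breaking ties arbitrarily, and removes $\min(f_j,1)$ from each. If $n\le p$, it empties every cup in every step.

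\paragraph{A Chernoff bound.}
We need only one probabilistic inequality.

\begin{lem}\label{lem:chernoff}
Let $Y_1,\dots,Y_m$ be random bits, and let $y_1,\dots,y_m\ge0$ have sum at most $(1-\eps)\mu$. Suppose that $\E\prod_{s\in T}Y_s\le\prod_{s\in T}y_s$ for all $T\subseteq[m]$. Then for all $x\ge0$,
\[
\Pr\Big[\sum_sY_s\ge\mu+x\Big]\le e^{-\eps^2\mu/2-\eps x}.
\]
\end{lem}
\begin{proof}
Let $\lambda=-\ln(1-\eps)\ge\eps+\eps^2/2$. Expanding the product gives
\[
\E\, e^{\lambda\sum_sY_s}=\E\prod_s\Big(1+\frac{\eps Y_s}{1-\eps}\Big)\le\prod_s\Big(1+\frac{\eps y_s}{1-\eps}\Big)\le e^{\eps\mu}.
\]
By Markov's inequality, the probability is at most $e^{\eps\mu-\lambda(\mu+x)}$.
\end{proof}

\section{Technical Overview}

\paragraph{Constant backlog.}
The emptier rounds each pour to $0$ or $1$ and tries to remove the rounded amounts. Call a step \defn{overloaded} if more than $p$ pours are rounded to $1$. The emptier can fall behind only in overloaded steps, and otherwise catches up at rate at least $\delta$. One overload has probability $e^{-\Omega(\eps^2p)}$, so the task is to rule out long histories with too many of them.

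Bender et al.\ round by random offsets, which correlate the steps positively. For example, a cup with one offset that receives half a unit per step produces a periodic sequence of bits. They therefore refresh the offsets in blocks separated by gaps, group the blocks by their ``hitting capacities,'' truncate the influence of each group, and apply McDiarmid's inequality. Short histories need a separate argument.

With negatively correlated bits, all of this can be dropped. Lemma~\ref{lem:chernoff} then applies to \emph{every set} of steps, consecutive or not, so we can sum over all candidates for the set of overloaded steps. Each member of the set contributes a factor $e^{-\eps^2p/2}$, which pays for the union bound.

\paragraph{Greedy and larger backlogs.}
We compare the fills under greedy with a fixed decreasing sequence whose gaps decay harmonically on \emph{both} sides of position $p$. Above height $4$, our randomized emptier is greedy. If it was last caught up $\tau$ steps ago, then at most $p\tau$ cups have since risen above that height, so its backlog is $O(1+\log p\tau)$. Thus one tail bound on $\tau$ yields both randomized multi-processor theorems.

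\section{A Deterministic Bound for the Multi-Processor Cup Game}\label{sec:greedy}

The following theorem implies \cite[Theorem 2]{BFK}, in which the filler is more restricted.

\begin{thm}\label{thm:greedy}
In the unaugmented game with $n>p$, the backlog of the greedy emptier is always at most $H_p+H_{n-p}\le2+2\ln n$.
\end{thm}
\begin{proof}
Define $b_1>\dots>b_n=1$ by
\[
b_j-b_{j+1}=\frac1{|j-p|+1},
\]
so that $b_1=H_p+H_{n-p}$. Let $B_k=b_1+\dots+b_k$, and let $\av(s,t)$ be the average of $b_s,\dots,b_t$. Then
\begin{equation}\label{eq:av}
\av(p,k)=b_{k+1}+1\quad(p\le k<n),\qquad\av(k+1,p+1)=b_k-1\quad(1\le k\le p).
\end{equation}
Indeed, expand $\sum_{j=p}^k(b_j-b_{k+1})$ or $\sum_{j=k+1}^{p+1}(b_k-b_j)$ into gaps. For each $m$ between $p$ and $k$ inclusive, the gap $b_m-b_{m+1}$ occurs $|m-p|+1$ times and so contributes $1$.

We show by induction on the steps that, for all $k$, any $k$ cups together hold at most $B_k$. The case $k=1$ is the theorem. Consider a step. Let $R$ be the set of selected cups, and let $\theta$ be the least fill in $R$ just before emptying. At the end of the step, cups outside $R$ hold at most $\theta$ and cups in $R$ hold at least $\theta-1$. Write $f(A)$ for the total fill of a set $A$ at the end of the step.

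Fix a set $A$ of $k$ cups. Let $a=|A\setminus R|$ and $r=|R\setminus A|$, so that $k-a=p-r$. No selected cup gains water over the step, so $f(A\cap R)\le B_{k-a}$. We may therefore assume $a\ge1$. Let $x=\av(k-a+1,k)\ge1$.

\smallskip\noindent\textbf{Case 1: $\theta\le x$.} Then $f(A)\le B_{k-a}+ax=B_k$.

\smallskip\noindent\textbf{Case 2: $\theta>x$.} Then a full $p$ units are removed from $R$, so $f(A\cup R)\le B_{k+r}$. We may therefore assume $r\ge1$. Let $y=\av(k+1,k+r)$. Since $k-a+1\le p$ and $k+r\ge p+1$, and the $b_j$ decrease, \eqref{eq:av} gives
\begin{align*}
x&\ge\av(p,k)=b_{k+1}+1\ge y+1&&\text{if }k\ge p,\\
y&\le\av(k+1,p+1)=b_k-1\le x-1&&\text{if }k\le p.
\end{align*}
Either way, each cup of $R\setminus A$ holds at least $\theta-1>y$. Hence $f(A)\le B_{k+r}-ry=B_k$.
\end{proof}

\section{A Randomized Algorithm with Constant Backlog}\label{sec:constant}

This section and the next concern the renormalized game. Set
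\[
q=e^{-\eps^2p/2}\qquad\text{and}\qquad\beta=\frac{2q}{\eps\delta}.
\]

\begin{thm}[Main theorem]\label{thm:main}
There is a randomized emptier such that, for every oblivious filler and every step $i$, the backlog after step $i$ is at most $2$ with probability at least $1-\beta$.
\end{thm}

This contains \cite[Theorem 3]{BFK}. If $\eps\ge p^{-1/3}$, then $1/\eps\le\eps^2p\le3e^{\eps^2p/8}$. Therefore
\begin{equation}\label{eq:params}
\eps\ge p^{-1/3}\ \text{ and }\ \delta\ge6e^{-\eps^2p/4}\qquad\text{imply}\qquad\beta\le e^{-\eps^2p/8}.
\end{equation}

\paragraph{Rounding a Single Cup.}
We first turn the pours into bits.

\begin{lem}\label{lem:round}
Any fixed sequence $c(1),c(2),\ldots\in[0,1]$ can be rounded online to random bits $X(1),X(2),\ldots$ such that
\begin{enumerate}
\item[(i)] $\big|\sum_{t\le i}(X(t)-c(t))\big|\le1$ for every $i$, and
\item[(ii)] $\E\prod_{t\in S}X(t)\le\prod_{t\in S}c(t)$ for every finite set $S$ of steps.
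\end{enumerate}
\end{lem}
\begin{proof}
Keep a deterministic number $d\in[0,1)$ and a random bit $D$, both initially $0$. (One can view $d$ as the distance from the total poured up to the next integer, and $D$ as a rounding of $d$.) On input $c$, produce the output $X$ and the new state $(d',D')$ as follows.
\begin{itemize}
\item If $c\le d$, let $d'=d-c$ and $\alpha=c/d$, where $0/0=0$. If $D=0$, set $(X,D')=(0,0)$.
\item If $c>d$, let $d'=d+1-c$ and $\alpha=(c-d)/(1-d)$. If $D=1$, set $(X,D')=(1,1)$.
\end{itemize}
If $(X,D')$ has not been set, make it $(1,0)$ with probability $\alpha$ and $(0,1)$ otherwise.

In all cases $X+D'-D=c+d'-d$. The sum in (i) therefore telescopes to the current value of $d-D$, which proves (i).

For (ii), the expectations conditioned on all earlier steps are
\[
\begin{array}{c|ccc}
 & X & D' & XD'\\\hline
c\le d & \alpha D & (1-\alpha)D & 0\\
c>d & \ \alpha+(1-\alpha)D\ & \ 1-\alpha+\alpha D\ & D
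\end{array}
\]
Each entry has the form $u+vD$ with deterministic $u,v\ge0$. Substituting $d$ for $D$ turns the first column into $c$ and the second into $d'$. It turns the third into at most $cd'$, because $cd'-d=(c-d)(1-c)\ge0$ when $c>d$.

Let $Z$ and $z$ be the products of $X(t)$ and of $c(t)$ over the steps of $S$ played so far. We show by induction that
\[
\E[Z]\le z\qquad\text{and}\qquad\E[ZD]\le zd.
\]
Both hold initially, and together they give $\E[Z(u+vD)]\le z(u+vd)$ for all $u,v\ge0$. By the table,
\[
\E[ZX]\le zc,\qquad\E[ZD']\le zd',\qquad\E[ZXD']\le zcd'.
\]
The first and third inequalities complete the induction if the new step is in $S$, and the second completes it otherwise.
\end{proof}

\paragraph{The Algorithm.}
Let $\eta\le1$ be the power of two with $\delta\le\eta<2\delta$. The emptier pretends that every cup starts with one unit of water. From now on $f_j$ denotes this simulated fill, which is an upper bound on the real one. Each cup also has a \defn{counter} $w_j$, initially $0$, and its own independent copy of the procedure in Lemma~\ref{lem:round}. In step $t$, the emptier does the following.
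\begin{enumerate}
\item Round each pour $c_j(t)$ to a bit $X_j(t)$, and add that bit to $w_j$.
\item Rank the cups in decreasing order of $v_j=\min(w_j,1+\eta)$, with ties going to the fuller cup.
\item For each of the first $p+1$ cups, subtract $v_j$ from both $f_j$ and $w_j$.
\end{enumerate}
The counters are always nonnegative multiples of $\eta$. Since $f_j-w_j=1+\sum_t(c_j(t)-X_j(t))$, Lemma~\ref{lem:round}(i) gives
\begin{equation}\label{eq:track}
w_j\le f_j\le w_j+2
\end{equation}
both before and after emptying. In particular, the removals are legal.

\paragraph{Algorithm Analysis.}
Let $W(t)$ be the sum of the counters after step $t$, and let $N(t)=\sum_jX_j(t)$. We write $x^+=\max(x,0)$.

\begin{lem}\label{lem:drift}
If $W(t)>0$, then $W(t)-W(t-1)\le(N(t)-p)^+-\eta$.
\end{lem}
\begin{proof}
Let $m=\min(N(t),p)$. The first $m$ cups in the ranking have $v_j\ge1$, so at least $m$ units are removed. If exactly $m$ were removed, then those cups had $w_j=1$, and the next cup, which was also selected, had $w_j=0$. All later cups would then have $w_j=0$ too, giving $W(t)=0$. So the amount removed exceeds $m$. Both it and $m$ are multiples of $\eta$, so it is at least $m+\eta$. The amount added to the counters is $N(t)=m+(N(t)-p)^+$.
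\end{proof}

Fix a step $i$. Its \defn{age} $\tau$ is the least $l\ge0$ with $W(i-l)=0$. This exists because $W(0)=0$.

\begin{lem}\label{lem:age}
If $\beta\le1$, then $\Pr[\tau>L]\le\beta e^{-\eps\delta L/2}$ for every integer $L\ge0$.
\end{lem}
\begin{proof}
Suppose $\tau=l\ge1$, and let $S$ be the set of steps $t\in\{i-l+1,\dots,i\}$ with $N(t)>p$. Lemma~\ref{lem:drift} applies to all $l$ of these steps. The first of them lies in $S$, because $W$ increases there. Summing the lemma over the $l$ steps, and using $W(i)>W(i-l)$ and $\eta\ge\delta$, gives
\begin{equation}\label{eq:witness}
\sum_{t\in S}N(t)\ge p|S|+\delta l.
\end{equation}

Now consider any \emph{fixed} set $S$. By Lemma~\ref{lem:round}(ii) and the independence of the cups, the bits $X_j(t)$ with $j\in[n]$ and $t\in S$ satisfy the hypothesis of Lemma~\ref{lem:chernoff} with $\mu=p|S|$. So \eqref{eq:witness} has probability at most $q^{|S|}e^{-\eps\delta l}$. Summing over all subsets of the $l$ steps that contain the first one,
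\[
\Pr[\tau=l]\le q(1+q)^{l-1}e^{-\eps\delta l}\le qe^{-\eps\delta l/2},
\]
where the last inequality uses $q\le\eps\delta/2$. Hence $\Pr[\tau>L]\le q\int_L^\infty e^{-\eps\delta x/2}\,dx=\beta e^{-\eps\delta L/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\beta\le1$. By Lemma~\ref{lem:age} with $L=0$, all counters are zero after step $i$ with probability at least $1-\beta$. In that case \eqref{eq:track} bounds every fill by $2$.
\end{proof}

\section{Bounds for Larger Backlogs}\label{sec:tail}

\begin{thm}\label{thm:tail}
Suppose $\beta\le1$ and $k\ge0$. After any given step, the emptier of Section~\ref{sec:constant} has backlog at most
\[
4k+4\ln\frac{p}{\eps\delta}+13
\]
with probability at least $1-\beta e^{-e^k}$.
\end{thm}

In the setting of \cite[Theorem 6]{BFK}, we have $\beta\le1$ by \eqref{eq:params}, as well as $\delta\ge1/\poly(p)$ and $k\ge\log p$. The backlog is then $O(k)$.

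\begin{proof}
Let $L=\lceil2e^k/(\eps\delta)\rceil\le3e^k/(\eps\delta)$. By Lemma~\ref{lem:age}, $\tau\le L$ with the stated probability. If $\tau=0$, the backlog is at most $2$. It thus suffices to bound the backlog by $8+4\ln(p\tau)$ when $\tau\ge1$.

Consider the last $\tau$ steps, and call $g_j=(f_j-4)^+/(1+\eta)$ the \defn{excess} of cup $j$. All fills are at most $2$ when these steps begin, so at most $p\tau$ cups ever have positive excess during them. By \eqref{eq:track}, a cup with positive excess has $w_j>2$, and so has the largest possible value $v_j=1+\eta$. Such cups therefore come first in the ranking, in order of fill.

It follows that the emptier subtracts $\min(g_j,1)$ from each of the $p+1$ largest excesses, while the filler raises $g_j$ by at most $c_j(t)$. This is a play of the unaugmented game, starting from empty, on at most $p\tau$ cups and with a greedy emptier on $p+1$ processors. Theorem~\ref{thm:greedy} gives $g_j\le2+2\ln(p\tau)$, and so $f_j\le4+2g_j\le8+4\ln(p\tau)$.
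\end{proof}

\section{The Smoothed Greedy Algorithm on One Processor}

The same reasoning gives \cite[Theorem 1]{BFK} for the original algorithm. Here an oblivious filler pours at most $1-\eps$ units per step. The \defn{smoothed greedy} emptier starts the cups at independent uniform fills in $(0,1)$. In each step it removes one unit from the fullest cup, provided that this cup holds at least one unit.

\begin{thm}\label{thm:single}
Suppose $\eps\le1/2$ and $k\ge3\ln(1/\eps)$. After any given step, the smoothed greedy emptier has backlog $k$ or more with probability $O(2^{-2^{k/3}})$.
\end{thm}
\begin{proof}
Let $\tau$ be the number of steps since all fills were last below $1$ at the end of a step, counting the start as step $0$. If $\tau=l\ge1$, then a unit was removed in each of the last $l$ steps, so the pours in those steps raised $\sum_j\lfloor f_j\rfloor$ by at least $l$ in total. At any fixed time the fills modulo $1$ are independent and uniform, because only whole units are removed. So a cup receiving $u$ units in those $l$ steps contributes $\lfloor u\rfloor$ plus an independent bit of mean $u-\lfloor u\rfloor$. Lemma~\ref{lem:chernoff} gives $\Pr[\tau=l]\le e^{-\eps^2l/2}$, and hence $\Pr[\tau\ge L]\le4\eps^{-2}e^{-\eps^2L/2}$ for all $L>0$.

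If the backlog is at least $k$, then $\tau\ge1$. During the last $\tau$ steps, the quantities $(f_j-2)^+$ follow the unaugmented game with one greedy processor, and at most $\tau$ of them are ever positive. Theorem~\ref{thm:greedy} gives $k\le3+H_\tau\le4+\ln\tau$. Taking $L=e^{k-4}$ and using $\eps^{-2}\le e^{2k/3}$, the probability is at most
\[
4\exp\Big(\tfrac{2k}{3}-\tfrac12e^{k/3-4}\Big)=O\big(2^{-2^{k/3}}\big).\qedhere
\]
\end{proof}

\end{document}
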